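\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bF}{\mathbb F}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\del}{\setminus}
\newcommand{\con}{/}
\newcommand{\spn}[1]{\langle #1\rangle}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\crr}{cr}

\begin{document}

\sloppy

\title{On Rota's conjecture for flag matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\GF(q)$-representable full flag matroids have
infinitely many excluded minors whenever $q\ge 4$. For $q=4$ we
characterize the class and show that it has only finitely many excluded
minors of each height.
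\end{abstract}

\maketitle

\section{Introduction}

We settle the analogue of Rota's Conjecture~\cite{rota} for full flag
matroids.
\begin{problem}\label{problem}
For which finite fields $\bF$ do the $\bF$-representable full flag
matroids have finitely many excluded minors?
\end{problem}

A {\em flag matroid} is a sequence $(M_0,\ldots,M_\ell)$ of matroids, its
{\em constituents}, each of which is a quotient of the next. Flag matroids
describe chains of subspaces in the way that matroids describe single
subspaces; see~\cite{bgw}. The {\em height} of a flag matroid is
$r(M_\ell)-r(M_0)$, and it is {\em full} if consecutive ranks differ by at
most one. Our first result is the following.
\begin{theorem}\label{infinite}
For each prime power $q\ge 4$, the class of $\GF(q)$-representable full
flag matroids has infinitely many excluded minors. These can be chosen so
that all of their constituents have branch-width at most $3$.
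\end{theorem}

Bernstein and Vaduthala~\cite[Theorem 4.10]{bv} gave finite lists of
forbidden minors for $q=2$ and $q=3$, so these two fields are the answer
to Problem~\ref{problem}. For matroids, by contrast, Geelen, Gerards, and
Whittle~\cite{ggw} announced that the list is finite for every finite
field.

Bernstein and Vaduthala observed that their method does not extend to
$\GF(4)$ and left the characterization of the quaternary full flag
matroids open. We give one in Theorem~\ref{balance}. It adds a parity
condition on the cycles of a graph to the known excluded minors for
quaternary matroids. We also show that, over $\GF(4)$, finiteness fails
only because the height is unbounded.
\begin{theorem}\label{four}
For each integer $h\ge 0$, the class of $\GF(4)$-representable full flag
matroids has only finitely many excluded minors of height $h$.
\end{theorem}

The main tool for Theorem~\ref{four} is Theorem~\ref{nested}, which bounds
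the number of nested separations in an excluded minor. It applies to every
finite field, and to flag matroids that need not be full. In
Section~\ref{sec:bw} we deduce the following.
\begin{corollary}\label{bw}
For each finite field $\bF$ and all integers $h,k\ge 0$, only finitely
many excluded minors for the class of $\bF$-representable flag matroids
have height at most $h$ and a constituent of branch-width at most $k$.
\end{corollary}

In height $0$, Theorem~\ref{four} is due to Geelen, Gerards, and
Kapoor~\cite{ggk}, Corollary~\ref{bw} to Geelen and Whittle~\cite{gw}, and
Theorem~\ref{nested} to Ben-David and Geelen~\cite{bg}.
Theorem~\ref{infinite} shows that the bound on the height cannot be dropped
from Corollary~\ref{bw}. We do not decide whether the bound on the
branch-width can be dropped; in height $0$ that is Rota's Conjecture itself.

\section{Preliminaries}

Undefined terms are as in Oxley~\cite{oxley}. We abbreviate $X\cup\{e\}$
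to $X+e$ and $X-\{e\}$ to $X-e$. For a matroid $M$ on $E$, let
$\lambda_M(A)=r(A)+r(E-A)-r(E)$. A {\em $k$-chain of length $n$} in $M$ is
a sequence $A_1\subsetneq\cdots\subsetneq A_n$ of subsets of $E$ with
$\lambda_M(A_s)\le k$ for each $s$.

By a {\em representation} of $M$ over $\bF$ we mean the row space
$V\subseteq\bF^E$ of a matrix representing $M$. We write $V\del D$, or
$V|(E-D)$, for the projection of $V$ to $\bF^{E-D}$. We write $V\con C$ for
the projection to $\bF^{E-C}$ of the vectors in $V$ that vanish on $C$.
These subspaces represent $M\del D$ and $M\con C$. Moreover $V^\perp$
represents $M^*$, and $(V\con C)^\perp=V^\perp\del C$. A {\em scaling} of
$V$ is its image under an invertible diagonal matrix.

A matroid $M'$ on $E$ is a {\em quotient} of $M$ if
\begin{equation}\label{quotient}
r_{M'}(Y)-r_{M'}(X)\le r_M(Y)-r_M(X)
\quad\mbox{whenever } X\subseteq Y\subseteq E.
\end{equation}
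This holds if $M'$ and $M$ have representations $V'\subseteq V$. Let
$\bM=(M_0,\ldots,M_\ell)$ be a flag matroid on $E$; we denote rank and
closure in $M_i$ by $r_i$ and $\cl_i$. We allow consecutive constituents
to be equal, but identify flag matroids that differ only by such
repetitions. A {\em representation} of $\bM$ is a chain
$V_0\subseteq\cdots\subseteq V_\ell$ in which $V_i$ represents $M_i$. The
{\em dual} of $\bM$ is $(M_\ell^*,\ldots,M_0^*)$.

We let $\bM\con C\del D$ denote the flag matroid with constituents
$M_i\con C\del D$. A {\em minor} of $\bM$ is a nonempty run of consecutive
constituents of some $\bM\con C\del D$. Minors and duals preserve fullness
and $\bF$-representability. An {\em excluded minor} over $\bF$ is a flag
matroid that is not $\bF$-representable but whose proper minors are.
Excluded minors are counted up to isomorphism.

For $A\subseteq E$ we define
$$\lambda_{\bM}(A)=r_\ell(A)+r_0(E-A)-r_0(E).$$
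\begin{lemma}\label{compare}
If $\bM$ has height $h$, then
$\lambda_{M_i}(A)\le\lambda_{\bM}(A)\le\lambda_{M_i}(A)+h$
for each $i$ and each $A\subseteq E$.
\end{lemma}

\begin{proof}
Let $B=E-A$. By~(\ref{quotient}),
\begin{gather*}
0\le r_\ell(A)-r_i(A)\le r_\ell(E)-r_i(E)\quad\mbox{and}\\
0\le (r_0(B)-r_0(E))-(r_i(B)-r_i(E))\le r_i(E)-r_0(E).
\end{gather*}
Adding these gives the result.
\end{proof}

A {\em configuration} for $\bM$ consists of vectors $(v_e:e\in E)$ in a
vector space over $\bF$, together with subspaces
$K_0\supseteq\cdots\supseteq K_\ell=0$, such that
$$r_i(X)=\dim(\spn X+K_i)-\dim K_i$$
for all $i$ and $X$. Here $\spn X$ is the span of $\{v_e:e\in X\}$.
A configuration exists if and only if $\bM$ is $\bF$-representable.
Indeed, given a representation, take the $v_e$ to be the coordinate
functionals on $V_\ell$ and $K_i$ to be the annihilator of $V_i$.
Conversely, let $V_i$ consist of the vectors $(\phi(v_e):e\in E)$ where
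$\phi$ is a linear functional vanishing on $K_i$.

Given a configuration and a set $A\subseteq E$, let
$$U(A)=\spn{E-A}+K_0\quad\mbox{and}\quad W(A)=\spn A\cap U(A).$$
Thus $\dim W(A)=\lambda_{\bM}(A)$. The {\em trace} of a set $X\subseteq A$
is the subspace $\tr_A(X)=\spn X\cap U(A)$ of $W(A)$. For
$Z\subseteq E-A$ we have $\spn Z+K_i\subseteq U(A)$, so
\begin{equation}\label{trace}
r_i(X\cup Z)-r_\ell(X)=r_i(Z)-\dim\bigl(\tr_A(X)\cap(\spn Z+K_i)\bigr).
\end{equation}

A sequence $A_1\subsetneq\cdots\subsetneq A_m$ of subsets of $E$ is a
{\em linked chain of order $d$} if $\lambda_{\bM}(A_s)=d$ for each $s$ and
$\lambda_{\bM}(A)\ge d$ whenever $A_1\subseteq A\subseteq A_m$. We need the
following version of Tutte's Linking Theorem.
\begin{lemma}\label{linking}
Let $A_1,\ldots,A_m$ be a linked chain in $\bM$ and let $B_s=E-A_s$. There
is a set $C\subseteq A_m-A_1$, independent in every constituent, such that
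for each $s$
\begin{itemize}
\item[(a)] $C\cap B_s$ is independent in $M_\ell\con A_s$, and
\item[(b)] $B_s\subseteq\cl_0((C\cap B_s)\cup B_m)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P=A_m-A_1$, let $N=(M_\ell\con A_1)|P$, and let $N'=(M_0\con B_m)|P$.
For $X\subseteq P$, the number $r_N(X)+r_{N'}(P-X)$ differs from
$\lambda_{\bM}(A_1\cup X)$ by a constant, so each set $P\cap A_s$ minimizes
it. By Edmonds' Matroid Intersection Theorem
(see~\cite[Section 11.3]{oxley}), this minimum is the size of some set $C$
that is independent in both $N$ and $N'$. Hence $C\cap A_s$ is a basis of
$P\cap A_s$ in $N$, which gives (a), and $C\cap B_s$ is a basis of
$P\cap B_s$ in $N'$, which gives (b). Finally, $C$ is independent in $M_0$
and so, by~(\ref{quotient}), in each $M_i$.
\end{proof}

\section{Inequivalent representations and colourings}

In this section we prove Theorem~\ref{infinite} by encoding graph
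colouring in a full flag matroid. The colours are the inequivalent
representations of $U_{2,4}$. Throughout the section $\bF$ is a field with
at least four elements.

Let $W$ be a representation of $U_{2,4}$ on an ordered set, with
Pl\"ucker coordinates $p_{ij}$. Its {\em cross-ratio} is
$\crr(W)=p_{13}p_{24}/(p_{14}p_{23})$. Recall that the possible
cross-ratios are the elements of $\bF-\{0,1\}$, that two representations
have the same cross-ratio if and only if one is a scaling of the other,
and that $\crr(W^\perp)=\crr(W)$.

Our building block is a line with several copies of the matroid $\Theta_4$
of Oxley, Semple, and Vertigan~\cite{osv} attached to it. Let $T$ be a set
of size $4$ or $5$, and let $A_1,\ldots,A_d$ be ordered $4$-subsets of $T$,
not necessarily distinct. For each $j$, let $S_j=\{s_{j,t}:t\in A_j\}$ be a
set of four new elements, ordered as $A_j$ is. For
$X\subseteq T\cup S_1\cup\cdots\cup S_d$, let
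$$\tau_j(X)=\begin{cases}
\emptyset&\mbox{if }|X\cap S_j|\le 2,\\
\{t\}&\mbox{if }X\cap S_j=S_j-s_{j,t},\\
T&\mbox{if }S_j\subseteq X,
\end{cases}$$
and let
$$r(X)=\sum_{j=1}^d\min(2,|X\cap S_j|)
+\min\Bigl(2,\Bigl|(X\cap T)\cup\bigcup_{j=1}^d\tau_j(X)\Bigr|\Bigr).$$

\begin{lemma}\label{gadget}
The function $r$ is the rank function of a matroid $H$ of branch-width at
most $3$, and $H\con T$ is the direct sum of copies of $U_{2,4}$ on
$S_1,\ldots,S_d$. For representations $W_1,\ldots,W_d$ of these copies,
the following are equivalent.
\begin{itemize}
\item[(i)] $H$ has a representation $V$ with
$V\con T=W_1\oplus\cdots\oplus W_d$.
\item[(ii)] The rank-$2$ uniform matroid on $T$ has a representation $R$
with $\crr(R|A_j)=\crr(W_j)$ for each $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R$ be any representation of the rank-$2$ uniform matroid on $T$,
given by vectors $(u_t:t\in T)$ in $\Pi=\bF^2$. Embed $\Pi$ in $\bF^{S_j}$
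by the map $u\mapsto(\det(u_t,u):t\in A_j)$. The image $L_j$ is a copy of
$R|A_j$. Form the direct sum of the spaces $\bF^{S_j}$ and identify their
copies of $\Pi$. Assign to $t\in T$ the vector $u_t$, and to the elements
of $S_j$ the unit vectors of $\bF^{S_j}$.

A nonzero vector of $L_j$ has at most one zero coordinate, and it vanishes
at $s_{j,t}$ just when it is a multiple of $u_t$. Hence
$\spn{X\cap S_j}\cap\Pi=\spn{\tau_j(X)}$. The quotient of the whole space
by $\Pi$ is the direct sum of the spaces $\bF^{S_j}/L_j$. So the first term
of $r(X)$ is the dimension of the image of $\spn X$ in this quotient, and
the second is the dimension of $\spn X\cap\Pi$. Thus $r$ is the rank
function of a matroid $H$, and we have a representation $V$ of $H$ with
$V\con T=L_1^\perp\oplus\cdots\oplus L_d^\perp$. Since
$\crr(L_j^\perp)=\crr(R|A_j)$, scaling $V$ shows that (ii) implies (i).

Conversely, take any vectors representing $H$. Those indexed by $T$, say
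$(u_t:t\in T)$, span a $2$-dimensional space $\Pi$ and give a
representation $R$ of the uniform matroid. By the formula for $r$, the set
$S_j$ is a basis of a space containing $\Pi$, and $\spn{S_j-s_{j,t}}$ meets
$\Pi$ in the span of $u_t$. So, in this basis, the $s_{j,t}$-coordinate
restricts on $\Pi$ to a nonzero multiple of $\det(u_t,\cdot)$. Hence the
linear dependencies of $S_j$ modulo $\Pi$ form a scaling of $R|A_j$. Thus
(i) implies (ii).

Finally, $\lambda_H(X)\le 2$ if $X$ has at most two elements, is a subset
of $T$, or is a union of sets $S_j$. There is a branch-decomposition in
which every edge displays such a set.
\end{proof}

Let $G$ be a simple graph without isolated vertices. For each vertex $v$
and each edge $e$ incident with $v$, take an ordered $4$-set $S_{ve}$.
Take also a $4$-set $T_v$ for each vertex and a $5$-set $T_e$ for each
edge. All of these sets are disjoint, and $E$ is their union. We use
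Lemma~\ref{gadget} to define two kinds of matroid.
\begin{itemize}
\item For a vertex $v$, the matroid $H_v$ has $T=T_v$. Its sets $S_j$ are
the sets $S_{ve}$, and every $A_j$ is $T_v$ in one fixed order.
\item For an edge $e=uv$, the matroid $H_e$ has
$T=T_e=\{t_1,\ldots,t_5\}$, with $A_1=(t_1,t_2,t_3,t_4)$,
$A_2=(t_1,t_2,t_3,t_5)$, $S_1=S_{ue}$, and $S_2=S_{ve}$.
\end{itemize}
Let $L=\bigoplus_v H_v^*$ and $L'=\bigoplus_e H_e$. Let
$X=\{x_1,\ldots,x_a\}$ be the union of the sets $T_v$, and let
$Y=\{y_1,\ldots,y_b\}$ be the union of the sets $T_e$. Then $L\del X$ and
$L'\con Y$ are both equal to the direct sum $N$ of copies of $U_{2,4}$ on
the sets $S_{ve}$.

Write $X_i=\{x_1,\ldots,x_i\}$ and $Y_j=\{y_{j+1},\ldots,y_b\}$. For
$0\le i\le a$, let $M_i$ be obtained from $L\del X_i$ by adding $X_i$ as
coloops and $Y$ as loops. For $0\le j\le b$, let $M_{a+j}$ be obtained from
$L'\con Y_j$ by adding $X$ as coloops and $Y_j$ as loops. The two
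definitions of $M_a$ agree. Let $\bM(G)=(M_0,\ldots,M_{a+b})$.

Let $P$ and $P'$ be representations of $L$ and $L'$, regarded as subspaces
of $\bF^E$. They give chains
\begin{equation}\label{halves}
\begin{aligned}
V_i&=P+\bF^{X_i}&&(0\le i\le a),\\
V'_{a+j}&=\bF^X+\{z\in P':z\mbox{ vanishes on }Y_j\}&&(0\le j\le b),
\end{aligned}
\end{equation}
which represent $(M_0,\ldots,M_a)$ and $(M_a,\ldots,M_{a+b})$. Consecutive
dimensions differ by at most one, so $\bM(G)$ is a full flag matroid.

\begin{theorem}\label{colour}
For $q\ge 4$, the flag matroid $\bM(G)$ is $\GF(q)$-representable if and
only if $G$ is $(q-2)$-colourable.
\end{theorem}

\begin{proof}
If $P\del X=P'\con Y$, then $V_a=V'_a$ in~(\ref{halves}), and the two
chains together represent $\bM(G)$. Conversely, in any representation of
$\bM(G)$, the terms with indices $0$, $a$, and $a+b$ have the form $P$,
$\bF^X\oplus W$, and $\bF^X\oplus P'$, where $P$, $W$, and $P'$ represent
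$L$, $N$, and $L'$. The inclusions give
$P\del X\subseteq W\subseteq P'\con Y$, and all three spaces have dimension
$r(N)$. So $\bM(G)$ is representable if and only if some representation
$W=\bigoplus W_{ve}$ of $N$ is both of the form $P\del X$ and of the form
$P'\con Y$.

By Lemma~\ref{gadget} and duality, $W$ has the first form if and only if
$\crr(W_{ve})$ depends only on $v$. Given three points of a projective
line, the cross-ratio is a bijection from the remaining points to
$\bF-\{0,1\}$. So, again by Lemma~\ref{gadget}, $W$ has the second form if
and only if $\crr(W_{ue})\ne\crr(W_{ve})$ for each edge $e=uv$. Together
these conditions describe a proper colouring of $G$ by $\bF-\{0,1\}$.
\end{proof}

Matrices for the constituents of $\bM(G)$ are easily computed from $G$. So,
for each fixed $q\ge 5$, it is NP-hard to decide whether a full flag
matroid is $\GF(q)$-representable, even when its constituents are given by
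matrices over $\GF(q)$.

\begin{proof}[Proof of Theorem~\ref{infinite}]
Let $n\ge 3$ be odd, and let $G$ be the join of an $n$-cycle and a complete
graph on $q-4$ vertices. The chromatic number of $G$ is $q-1$, so $\bM(G)$
is not $\GF(q)$-representable.

Suppose that $\bM(G)\con C\del D$ has fewer than $n$ elements. Then
$S_{ue}\cup S_{ve}\subseteq C\cup D$ for some edge $e=uv$ of the cycle.
Properly colour $G-e$ with $\GF(q)-\{0,1\}$. As in the proof of
Theorem~\ref{colour}, we can choose $P$ so that the cross-ratios of the
summands of $P\del X$ are given by this colouring. We can then choose $P'$
so that $P'\con Y$ has the same summands, except possibly on $S_{ue}$ and
$S_{ve}$. The subspaces $V_a$ and $V'_a$ in~(\ref{halves}) differ only in
these two summands, so $V_a\con C\del D=V'_a\con C\del D$. Hence,
after contracting $C$ and deleting $D$, the two chains together represent
$\bM(G)\con C\del D$.

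Therefore a minimal non-representable minor of $\bM(G)$ has at least $n$
elements. It is a full excluded minor. Its constituents have branch-width
at most $3$, since this property is preserved by duals, direct sums, and
minors.
\end{proof}

Since any subsequence of a representable flag matroid is representable,
this proof also applies when minors may discard intermediate constituents.

\section{Nested separations}

In this section we show that an excluded minor of bounded height has no
long chain of small separations. We adapt the method of linked dissections
and schemes that Ben-David and Geelen~\cite{bg} developed for matroids. In
particular, the next lemma corresponds to their Lemma~4.1.

\begin{lemma}\label{linked}
Let $\cA$ be a chain of $m^{w+1}$ distinct subsets of $E$ on which
$\lambda_{\bM}$ is at most $w$. Then $\bM$ has a linked chain of $m$ sets,
of order at most $w$, whose sets are contained in the largest member of
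$\cA$.
\end{lemma}

\begin{proof}
Divide $\cA$ into $m^w$ runs of $m$ consecutive sets. We may assume that
no run is a linked chain of order $w$. So, between the first and last
members of each run, there is a set $A$ with $\lambda_{\bM}(A)<w$; in
particular $w>0$. These $m^w$ sets are distinct and form a chain, and the
result follows by induction on $w$.
\end{proof}

\begin{lemma}\label{element}
Let $\bM$ be an excluded minor over $\GF(q)$, and let $(A,B)$ be a
partition of $E$ with $A\ne\emptyset$, $\lambda_{\bM}(A)\le w$, and
$|B|\ge 2q^w$. Then there exists $f\in B$ with $f\notin\cl_\ell(A)$ and
$f\in\cl_0(B-f)$.
\end{lemma}

\begin{proof}
By~(\ref{quotient}), $\cl_\ell(X)\subseteq\cl_i(X)$ for all $i$ and $X$.
So, if $e$ were a loop of $M_\ell$ or were parallel to another element
$e'$ in $M_\ell$, then a configuration for $\bM\del e$ would extend to
$\bM$ with $v_e=0$ or $v_e=v_{e'}$. Thus $M_\ell$ is simple. The dual of
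$\bM$ is also an excluded minor, so $M_0^*$ is simple.

The set $B\cap\cl_\ell(A)$ has rank at most $\lambda_{M_\ell}(A)\le w$ in
the simple representable matroid $M_\ell|B$, so it has fewer than $q^w$
elements. Likewise $|B\cap\cl_{M_0^*}(A)|<q^w$. Any element of $B$ outside
these two sets will do.
\end{proof}

\begin{theorem}\label{nested}
Let $\bF$ be a finite field of order $q$, let $h,k\ge 0$ be integers, and
let
$$w=h+k,\qquad m=2^{2^{q^{3w^2}}}+1,\qquad n=m^{w+1}+2q^w.$$
If $\bM$ is an excluded minor over $\bF$ of height at most $h$, then no
constituent of $\bM$ has a $k$-chain of length $n$.
\end{theorem}

\begin{proof}
Suppose that there is such a chain, and discard its $2q^w$ largest sets. By
Lemmas~\ref{compare} and~\ref{linked}, $\bM$ has a linked chain
$A_1,\ldots,A_m$ of order $d\le w$ with $|E-A_m|\ge 2q^w$. Let $B_s=E-A_s$,
let $C$ be given by Lemma~\ref{linking}, and let $C_s=C\cap B_s$. By
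Lemma~\ref{element}, there exists $f\in B_m$ with $f\notin\cl_\ell(A_m)$
and $f\in\cl_0(B_m-f)$.

Fix configurations for $\bM\del f$ and $\bM\con f$. By the choice of $f$,
the space $W(A_m)$ has dimension $d$ in each of them. For
$X\subseteq A_s$, let $\sigma_s(X)$ be the pair formed by the traces
$\tr_{A_m}(X\cup C_s)$ in the two configurations. A $d$-dimensional space
has at most $q^{w^2}$ subspaces, so $\sigma_1,\ldots,\sigma_m$ take values
in a common set of size at most $q^{2w^2}$.

We claim that, if $X,X'\subseteq A_s$ and $\sigma_s(X)=\sigma_s(X')$, then
\begin{equation}\label{same}
r_i(X\cup Z)-r_\ell(X)=r_i(X'\cup Z)-r_\ell(X')
\end{equation}
for all $i$ and all $Z\subseteq B_s$. Let $\bN=(N_0,\ldots,N_\ell)$ be
either $\bM\del f$ or $\bM\con f$, and work in its configuration. We have
$N_\ell|A_m=M_\ell|A_m$, so $\spn{A_s}\cap\spn{C_s}=0$ by
Lemma~\ref{linking}(a). By Lemma~\ref{linking}(b) and the choice of $f$,
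the set $C_s\cup(B_m-f)$ spans $B_s-f$ in $N_0$, so
$U(A_s)=\spn{C_s}+U(A_m)$. Two applications of the modular law give
$$\tr_{A_s}(X)+\spn{C_s}=\spn{X\cup C_s}\cap U(A_s)
=\tr_{A_m}(X\cup C_s)+\spn{C_s}.$$
The intersection of this space with $\spn{A_s}$ is $\tr_{A_s}(X)$. Hence
$\tr_{A_s}(X)=\tr_{A_s}(X')$ in both configurations. If $f\notin Z$,
then~(\ref{same}) follows from~(\ref{trace}) for $\bM\del f$. If $f\in Z$,
then it follows from~(\ref{trace}) for $\bM\con f$, because
$$r_i(X\cup Z)-r_\ell(X)
=r_{M_i\con f}(X\cup(Z-f))-r_{M_\ell\con f}(X)+r_i(\{f\}).$$
This proves the claim.

Given vectors representing $M_\ell|A_s$ in a space that contains $\bF^d$,
we call the set
$$\{(\sigma_s(X),\ \spn X\cap\bF^d):X\subseteq A_s\}$$
a {\em scheme at $s$}. All schemes are subsets of one set of size at most
$q^{3w^2}$. So, by the choice of $m$, there exist $s<t$ such that the
schemes at $s$ are the same as the schemes at $t$.

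Let $C'=C\cap(A_t-A_s)$, and obtain $\bM'$ from $\bM$ by contracting $C'$
and deleting the rest of $A_t-A_s$. This is a proper minor, so it has a
configuration, with vectors $(v_e:e\in A_s\cup B_t)$ and subspaces $K_i$.
Denote its constituents by $M'_i$ and their rank functions by $r'_i$. By
Lemma~\ref{linking}, we have $M'_\ell|A_s=M_\ell|A_s$ and
$B_s\subseteq\cl_0(C'\cup B_t)$. Therefore
$$\lambda_{\bM'}(A_s)
=r_\ell(A_s)+r_0(C'\cup B_t)-r_0(A_s\cup C'\cup B_t)=d.$$
Let $U=U(A_s)$ and $W=W(A_s)$ in this configuration, and identify $W$ with
$\bF^d$. The vectors $(v_e:e\in A_s)$ give a scheme at $s$. The same scheme
arises at $t$, from vectors $(u_e:e\in A_t)$ that represent $M_\ell|A_t$ in
some space $L\supseteq W$. Place $L$ and $U$ in a common space so that
$L\cap U=W$.

We show that the vectors $(u_e:e\in A_t)$ and $(v_e:e\in B_t)$, with the
subspaces $K_i\subseteq U$, form a configuration for $\bM$. Let
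$X\subseteq A_t$ and $Z\subseteq B_t$. As the two schemes are equal, there
exists $X'\subseteq A_s$ such that $\sigma_s(X')=\sigma_t(X)$ and such that
the trace of $X'$ in the configuration for $\bM'$ is the intersection of
$W$ with the span of $\{u_e:e\in X\}$. Note that
$\sigma_s(X')=\sigma_t(X'\cup C')$. With spans taken for the new vectors,
\begin{align*}
\dim(\spn{X\cup Z}+K_i)&-\dim K_i-r_\ell(X)\\
&=r'_i(Z)-\dim\bigl(\spn X\cap W\cap(\spn Z+K_i)\bigr)\\
&=r'_i(X'\cup Z)-r'_\ell(X')\\
&=r_i(X'\cup C'\cup Z)-r_\ell(X'\cup C')\\
&=r_i(X\cup Z)-r_\ell(X).
\end{align*}
The second equality is~(\ref{trace}), the third holds because $C'$ is
independent in every constituent, and the fourth is~(\ref{same}) at $t$.
Thus $\bM$ is $\bF$-representable, a contradiction.
\end{proof}

\section{Quaternary flag matroids}

In this section and the next, all representations are over $\GF(4)$, so
there are just two cross-ratios and conjugation exchanges them. We use two
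known results.
\begin{theorem}[Kahn~\cite{kahn}]\label{kahn}
If $V$ represents a $3$-connected matroid, then every representation of
that matroid is a scaling of $V$ or of its conjugate.
\end{theorem}

\begin{theorem}[Geelen, Gerards, and Kapoor~\cite{ggk}]\label{ggk}
The class of quaternary matroids has seven excluded minors, each with at
most eight elements.
\end{theorem}

A {\em quad} of a matroid $M$ is a pair $(C,S)$ of disjoint sets with
$(M\con C)|S\cong U_{2,4}$. Representations $V$ and $V'$ of $M$
{\em differ} on this quad if $(V\con C)|S$ and $(V'\con C)|S$ have
different cross-ratios. Two quads $(C,S)$ and $(C',S')$ are
{\em separated} if there is a set $A$ with
\begin{equation}\label{separated}
\lambda_M(A)\le 1,\qquad |A\cap S|\ge 3,\qquad |A\cap S'|\le 1.
\end{equation}
If $\lambda_M(A)\le 1$, then $|A\cap S|\ne 2$ for each quad $(C,S)$. So
not being separated is an equivalence relation on quads. We call its
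classes the {\em blocks} of $M$. The following is a reformulation of the
standard description of quaternary representations by $2$-sums.

\begin{lemma}\label{blocks}
Let $V$ be a representation of a matroid $M$.
\begin{itemize}
\item[(i)] A representation of $M$ that differs from $V$ on no quad is a
scaling of $V$.
\item[(ii)] A set of quads is a union of blocks if and only if some
representation of $M$ differs from $V$ on exactly those quads.
\end{itemize}
\end{lemma}

\begin{proof}
If $M$ has no quads, then it is binary, and its representation is unique
up to scaling; see~\cite[Section 6.6]{oxley}. If $M$ is $3$-connected and
has a quad, then it has one block and Theorem~\ref{kahn} applies. We
proceed by induction. The case of a direct sum is immediate, so let $M$ be
connected and be the $2$-sum of matroids $N_1$ and $N_2$ on $E_1+p$ and
$E_2+p$. Up to scaling, the representations of $M$ correspond bijectively
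to the pairs of representations of $N_1$ and $N_2$.

Each quad $(C,S)$ of $M$ has $|S\cap E_i|\ge 3$ for exactly one $i$. It
determines a quad of $N_i$, its image, in which $p$ replaces the element
of $S-E_i$ if there is one. A quad and its image have the same cross-ratio
in corresponding representations, and every quad of $N_i$ is an image.
Quads with images on different sides are separated by $E_1$.

It remains to check that two quads $(C,S)$ and $(C',S')$ with images in
$N_1$, say, are separated if and only if their images are. A set separating
the images gives a set separating the quads when $p$ is replaced by $E_2$.
Conversely, suppose that $A$ satisfies~(\ref{separated}). Choose
$g\in E_2$, with $g\in S$ if possible. With $p$ renamed $g$, the matroid
$N_1$ is a minor of $M$, so $A'=A\cap(E_1+g)$ has
$\lambda_{N_1}(A')\le 1$. The set $A'$ contains at least three elements of
the image of $S$. It contains at most two elements of the image of $S'$,
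and hence at most one.
\end{proof}

\begin{lemma}\label{witness}
Let $x$ be an element of a matroid $Q$. The representations of the flag
matroid $(Q\con x,Q\del x)$ are the chains $R\con x\subseteq R\del x$ where
$R$ represents $Q$.
\end{lemma}

\begin{proof}
Each such chain is a representation. Conversely, let $V'\subseteq V$
represent $(Q\con x,Q\del x)$. If $x$ is a loop or a coloop, then $V'=V$,
and we add $x$ to $V$ as a loop or coloop. Otherwise $V'$ is the kernel of
a nonzero functional $\phi$ on $V$, and we let $R=\{(v,\phi(v)):v\in V\}$.
The matroid represented by $R$ agrees with $Q$ after deleting $x$ and after
contracting $x$, and $x$ is a loop of neither. So it is $Q$.
\end{proof}

Let $\bM=(M_0,\ldots,M_\ell)$ be a full flag matroid with distinct
constituents and with $\ell\ge 1$. For $1\le i\le\ell$ there is a unique
matroid $Q_i$ on $E+x$ with $Q_i\con x=M_{i-1}$ and $Q_i\del x=M_i$;
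see~\cite[Section 7.3]{oxley}. We call $Q_1,\ldots,Q_\ell$ the
{\em witnesses} of $\bM$. They are also used in the binary and ternary
characterizations of~\cite{bv}.

Suppose that each $Q_i$ has a representation $R_i$. We define a multigraph
$\Gamma(\bM)$ whose vertices are the blocks of $Q_1,\ldots,Q_\ell$; those
of $Q_i$ have {\em level} $i$. For $0<i<\ell$, each quad $(C,S)$ of $M_i$
is an edge. It joins the block of $Q_i$ containing $(C,S)$ to the block of
$Q_{i+1}$ containing $(C+x,S)$. This edge is {\em odd} if the
representations $R_i\del x$ and $R_{i+1}\con x$ of $M_i$ differ on it. A
closed walk is {\em odd} if it traverses odd edges an odd number of times.

\begin{theorem}\label{balance}
The flag matroid $\bM$ is quaternary if and only if its witnesses are
quaternary and $\Gamma(\bM)$ has no odd cycle.
\end{theorem}

\begin{proof}
By Lemma~\ref{witness}, $\bM$ is quaternary if and only if the witnesses
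have representations $R'_i$ with $R'_i\del x=R'_{i+1}\con x$ for
$0<i<\ell$. We may scale $R'_2,\ldots,R'_\ell$ in turn. So, by
Lemma~\ref{blocks}(i), it is equivalent to require that $R'_i\del x$ and
$R'_{i+1}\con x$ differ on no quad.

Let $\Sigma$ be the set of blocks on which the $R'_i$ differ from the
$R_i$. By Lemma~\ref{blocks}(ii), this is well defined and can be any set
of vertices of $\Gamma(\bM)$. As there are only two cross-ratios, the
requirement is that the odd edges be exactly the edges with one end in
$\Sigma$. By Harary's criterion~\cite{harary}, such a set exists if and
only if there is no odd cycle.
\end{proof}

\section{Quaternary excluded minors}

We now prove Theorem~\ref{four}. The next three lemmas show that, in the
absence of long chains, a shortest odd cycle has bounded length and
survives the removal of some element.

\begin{lemma}\label{split}
Let $Q$ be a matroid with no $1$-chain of length $n$, let $x\in E(Q)$, and
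let $M$ be $Q\del x$ or $Q\con x$. Then at most $n$ blocks of $Q$ contain
quads arising from two different blocks of $M$.
\end{lemma}

\begin{proof}
We use the decomposition of Cunningham and Edmonds
(see~\cite[Section 8.3]{oxley}). Each component of $Q$ is built by
$2$-sums along a tree whose nodes are circuits, cocircuits, and
$3$-connected matroids with at least four elements, with no two circuits
and no two cocircuits adjacent. By the proof of Lemma~\ref{blocks}, the
blocks correspond to the non-binary nodes. A quad $(C,S)$ belongs to a node
$P$ just when $S$ lies in the component containing $P$ and each branch of
the tree at $P$ contains at most one element of $S$. So, if $P$ is still a
node in the decomposition of $M$, then the quads of $M$ in its block all
lie in one block of $M$.

Suppose that $M=Q\del x$, and let $P_0$ be the node containing $x$. If
$P_0$ is not a circuit, then $P_0\del x$ is connected, and every non-binary
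node other than $P_0$ survives. If $P_0$ is a circuit, then deleting $x$
deletes one basepoint from each neighbour of $P_0$. The neighbours are not
circuits, so they remain connected, and every other non-binary node
survives. In this case the initial segments of an ordering of $E(P_0)$,
with each basepoint replaced by its branch, form a $1$-chain in $Q$. So
$P_0$ has fewer than $n$ neighbours. For $M=Q\con x$, exchange the roles of
circuits and cocircuits.
\end{proof}

\begin{lemma}\label{avoid}
Let $M$ be a quaternary matroid with no $(m+1)$-chain of length $n$. Let
$B$ be a basis, let $\beta$ be a block, and let $X$ be a set of at least
$m+n$ elements. Then there are a quad $(C,S)\in\beta$ and an $m$-element
set $X'\subseteq X-S$ with $X'\cap C=X'\cap B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{blocks}(ii), there are representations $V$ and $V'$ of $M$
that differ on exactly the quads in $\beta$. Let $[I\,|\,P]$ and
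$[I\,|\,P']$ be their standard matrices with respect to $B$. The matrices
$P$ and $P'$ have the same support, which we regard as a bipartite graph
$G$ with parts $B$ and $E-B$. Give the edge $bc$ the gain $P'_{bc}/P_{bc}$
in the direction from $b\in B$ to $c$, and the inverse gain in the other
direction. Call a cycle {\em unbalanced} if the product of the gains around
it is not $1$. For $Z\subseteq E$, the submatrices of $P$ and $P'$ indexed
by $Z$ give two representations of $(M\con(B-Z))|Z$. One is a scaling of
the other if and only if $G[Z]$ has no unbalanced cycle.

Since $V'$ is not a scaling of $V$, there is an unbalanced cycle. Choose
one whose vertex set $Z$ minimizes $|Z\cap X|$. By Lemma~\ref{blocks}(i),
the two representations of $(M\con(B-Z))|Z$ differ on some quad $(C',S)$.
Then $(C'\cup(B-Z),S)$ belongs to $\beta$, and any $m$-element subset of
$X-Z$ can serve as $X'$.

So suppose that $|X-Z|<m$. Then $Z\cap X$ contains distinct vertices
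$e_0,\ldots,e_n$, in this order around the cycle. For $1\le j\le n$, let
$G_j$ be obtained from $G$ by deleting $(X-Z)\cup\{e_0,e_j\}$. Let $I_j$ be
the open arc of the cycle from $e_0$ to $e_j$, and let $J_j$ be the open
arc from $e_j$ to $e_0$.

No path of $G_j$ joins $I_j$ to $J_j$. Indeed, a shortest such path would
meet the cycle only in its ends. It would give two new cycles, one avoiding
$e_0$ and one avoiding $e_j$, at least one of which is unbalanced. The
interior of the path avoids $X$, so this would contradict the choice of
$Z$.

Let $A_j$ be the set of vertices reachable from $I_j$ in $G_j$. For $j<n$
we have $e_{j+1}\in J_j$, so $e_{j+1}\notin A_j$, and hence
$A_j\subsetneq A_j+e_j\subseteq A_{j+1}$. Now $\lambda_M(A_j)$ is the sum
of the ranks of the two submatrices of $P$ between $A_j$ and $E-A_j$. So it
is at most the number of neighbours of $A_j$ in $E-A_j$, which is at most
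$|X-Z|+2\le m+1$. Thus $A_1,\ldots,A_n$ is an $(m+1)$-chain, a
contradiction.
\end{proof}

\begin{lemma}\label{essential}
Let $Q$ be a matroid with no $2$-chain of length $n$, and let $(C,S)$ and
$(C',S')$ be quads in the same block. There are fewer than $16n$ elements
$e\notin S\cup S'$ for which some set $A$ satisfies~{\rm(\ref{separated})}
with $M=Q\del e$ or $M=Q\con e$.
\end{lemma}

\begin{proof}
For each such $e$, choose $A$ together with $3$-element sets
$T\subseteq S\cap A$ and $T'\subseteq S'-A$. There are at most $16$ pairs
$(T,T')$, so it suffices to show that each is chosen for fewer than $n$
elements.

Fix $(T,T')$. As the quads are not separated in $Q$, every set $Y$ with
$T\subseteq Y\subseteq E(Q)-T'$ has $\lambda_Q(Y)\ge 2$. By submodularity,
the family $\cA$ of such sets with $\lambda_Q(Y)=2$ is closed under union
and intersection. Fix a maximal chain in $\cA$; it has fewer than $n$
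members. If $(T,T')$ was chosen for $e$ and $A$, then $A$ and $A+e$ are
both in $\cA$. So the chain has consecutive members $Y\subsetneq Y'$ with
$e\in Y'-Y$. The sets $Y\cup(A\cap Y')$ and $Y\cup((A+e)\cap Y')$ belong to
$\cA$, lie between $Y$ and $Y'$, and differ exactly in $e$. By maximality
$Y'=Y+e$. Thus different elements $e$ account for different steps of the
chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
Let $\bM=(M_0,\ldots,M_h)$ be a full excluded minor over $\GF(4)$ with
distinct constituents. It suffices to bound $|E|$ in terms of $h$. By
Theorem~\ref{ggk} we may assume that $h\ge 1$.

Suppose that some witness $Q_i$ is not quaternary. By Theorem~\ref{ggk},
there are disjoint sets $C,D\subseteq E$, omitting at most eight elements
of $E$, such that $Q_i\con C\del D$ is not quaternary. By
Lemma~\ref{witness}, neither is $\bM\con C\del D$. Hence $|E|\le 8$.

So we may assume that each $Q_i$ has a representation $R_i$. Removing $x$
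from the sets in a $k$-chain of $Q_i$ gives a $k$-chain of $M_i$ that is
shorter by at most one. Hence, by Theorem~\ref{nested}, there are numbers
$n(k)$, depending only on $h$ and $k$, such that no constituent or witness
has a $k$-chain of length $n(k)$.

Two quads in the same block of $M_i$ are not separated in $Q_i$ or in
$Q_{i+1}$, since $M_i$ is a minor of both. Together with
Lemma~\ref{blocks}(ii), this gives the following.
\begin{itemize}
\item[$(*)$] Two quads in the same block of $M_i$ are edges of
$\Gamma(\bM)$ with the same ends and the same parity.
\end{itemize}

By Theorem~\ref{balance}, $\Gamma(\bM)$ has an odd cycle $O$; let $N$ be
its length. Call a vertex of $O$ a {\em turn} if its two edges in $O$ lead
to the same level. There are only $h$ levels, so $O$ has at least $N/h$
turns. If $N>2$, then the two edges at a turn are not parallel, so by $(*)$
they lie in different blocks of one constituent. Lemma~\ref{split} then
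shows that there are at most $2n(1)$ turns on each level. So
$N\le 2h^2n(1)$, and this also holds if $N=2$.

By~(\ref{quotient}), there are bases $B_0\subseteq\cdots\subseteq B_h$ of
$M_0,\ldots,M_h$. Let $X_0=E-(B_h-B_0)$. Define
$$m_N=16N\,n(2)\quad\mbox{and}\quad
m_{j-1}=m_j+n(m_j+1)\quad\mbox{for }j=N,\ldots,1.$$
We will show that $|X_0|<m_0$. As $|E|=|X_0|+h$, this completes the proof.

Suppose otherwise. Apply Lemma~\ref{avoid} to the edges of $O$ in turn. If
the $j$th edge is a quad of $M_i$, we use the block of $M_i$ containing it,
the basis $B_i$, and the set $X_{j-1}$. We obtain a quad $(C_j,S_j)$ and an
$m_j$-element set $X_j\subseteq X_{j-1}$. By $(*)$, we may assume that
these quads are the edges of $O$. Each $e\in X_N$ lies in none of the sets
$S_j$. It lies in all of the sets $C_j$ if $e\in B_0$, and in none of them
otherwise.

At each vertex of $O$, the two incident edges give two quads in one block
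of a witness. Lemma~\ref{essential} specifies fewer than $16n(2)$ elements
for this pair. So some $e\in X_N$ is specified at no vertex of $O$. Let
$\circ\,e$ denote contraction of $e$ if $e\in B_0$, and deletion of $e$
otherwise.

The set $B_i-e$ is a basis of $M_i\circ e$, so $\bM\circ e$ has distinct
constituents. Its witnesses are the matroids $Q_i\circ e$, which we
represent by $R_i\circ e$. Each pair $(C_j-e,S_j)$ is an edge of
$\Gamma(\bM\circ e)$ with the same parity as $(C_j,S_j)$. By the choice of
$e$, two of these edges that met at level $i$ in $O$ are not separated in
$Q_i\circ e$, so they still meet at level $i$. Therefore they form an odd
closed walk, and $\Gamma(\bM\circ e)$ has an odd cycle. By
Theorem~\ref{balance}, the proper minor $\bM\circ e$ is not quaternary, a
contradiction.
\end{proof}

\section{Branch-width}\label{sec:bw}

Recall that a matroid $M$ with at least two elements has branch-width at
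most $k$ if $E(M)$ is the set of leaves of a cubic tree in which each edge
displays a partition $(A,B)$ with $\lambda_M(A)<k$. The following explicit
bound implies Corollary~\ref{bw}, since a flag matroid of height at most
$h$ has at most $h+1$ distinct constituents.

\begin{corollary}
Let $\bF$, $h$, $k$, and $n$ be as in Theorem~\ref{nested}. If an excluded
minor over $\bF$ has height at most $h$ and a constituent of branch-width
at most $k$, then it has at most $2^n$ elements.
\end{corollary}

\begin{proof}
Take such a tree for the constituent. The edges of any path display the
sets of a $k$-chain, so by Theorem~\ref{nested} every path has fewer than
$n$ edges. A cubic tree with this property has at most $2^n$ leaves.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bg}
S. Ben-David, J. Geelen,
On Rota's conjecture and nested separations in matroids,
arXiv:1310.6990 (2013).

\bibitem{bv}
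D. I. Bernstein, N. Vaduthala,
Representability of flag matroids,
arXiv:2504.00267 (2025).

\bibitem{bgw}
A. V. Borovik, I. M. Gelfand, N. White,
{\em Coxeter Matroids},
Birkh\"auser, Boston (2003).

\bibitem{ggk}
J. F. Geelen, A. M. H. Gerards, A. Kapoor,
The excluded minors for GF(4)-representable matroids,
J. Combin. Theory Ser. B {\bf 79} (2000), 247--299.

\bibitem{ggw}
J. Geelen, B. Gerards, G. Whittle,
Solving Rota's conjecture,
Notices Amer. Math. Soc. {\bf 61} (2014), 736--743.

\bibitem{gw}
J. Geelen, G. Whittle,
Branch-width and Rota's conjecture,
J. Combin. Theory Ser. B {\bf 86} (2002), 315--330.

\bibitem{harary}
F. Harary,
On the notion of balance of a signed graph,
Michigan Math. J. {\bf 2} (1953--54), 143--146.

\bibitem{kahn}
J. Kahn,
On the uniqueness of matroid representations over GF(4),
Bull. London Math. Soc. {\bf 20} (1988), 5--10.

\bibitem{oxley}
J. G. Oxley,
{\em Matroid Theory}, second edition,
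Oxford University Press, New York (2011).

\bibitem{osv}
J. Oxley, C. Semple, D. Vertigan,
Generalized $\Delta$--$Y$ exchange and $k$-regular matroids,
J. Combin. Theory Ser. B {\bf 79} (2000), 1--65.

\bibitem{rota}
G.-C. Rota,
Combinatorial theory, old and new,
in {\em Proc. Internat. Cong. Math.} (Nice, 1970),
Gauthier-Villars, Paris, 229--233.

\end{thebibliography}

\end{document}
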